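\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\proj}{\mathbb{CP}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\po}{\mathfrak{PO}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\be}{\mathbf{e}}
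\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\pr}{pr}

\title{Equivariant Floer cohomology of toric fibers:\\
dimension, location, and non-displaceability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact symplectic toric manifold and $G$ a subtorus of dimension $r$. Xiao showed that the toric fibers with bounding cochains whose $G$-equivariant Floer cohomology is non-zero form a rigid analytic space, and found its dimension in special cases. We prove that this space is always finite and flat of degree $\chi(X)$ over an $r$-dimensional open polydisc, and hence has pure dimension $r$. We determine exactly when its tropicalization equals an explicit polyhedral set read off from the moment polytope. Equality holds for every $G$ if the symplectic class avoids finitely many hyperplanes. We also prove an equivariant non-displaceability criterion over any non-Archimedean field of characteristic zero. Using $p$-adic fields, we deduce that equivariant Floer cohomology detects all equivariantly non-displaceable fibers of $\proj^n$ if and only if the stabilizers of $G$ are connected. For trivial $G$, we find a toric Fano threefold with an interval of non-displaceable fibers that are not bulk-balanced. This gives a negative answer to a question of Fukaya--Oh--Ohta--Ono, as formulated by Kim and Lee.
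\end{abstract}

\tableofcontents

\section{Introduction}

By the work of Cho--Oh \cite{CO} and Fukaya--Oh--Ohta--Ono \cite{I,II,III}, the Floer cohomology of the torus fibers of a compact toric manifold is governed by a potential function $\po$. Xiao \cite{Xiao} constructed a version of this theory that is equivariant under a subtorus $G$. The fibers and bounding cochains with non-zero equivariant Floer cohomology form a rigid analytic space $\Crit_G^\Delta(\po)$, and these fibers cannot be displaced equivariantly. Xiao proved that the space has dimension $\dim G$ when the manifold is $\proj^n$, when it has complex dimension at most two, or when $G$ has codimension one, and located the fibers in several toric surfaces.

More is known for trivial $G$. The critical points of $\po$ were counted in \cite{I,III}. Kim--Lee \cite{KL} described the bulk-balanced fibers tropically, Gonz\'alez--Woodward \cite{GW} related non-displaceable fibers to the minimal model program, and Judd--Rietsch \cite{JR} constructed a canonical positive critical point. Non-displaceability in toric quotients was studied by Woodward \cite{W} and Wilson--Woodward \cite{WW}, and displaceability by McDuff \cite{Mc}.

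We consider all compact toric manifolds and all subtori, and we ask three questions. How large is $\Crit_G^\Delta(\po)$? Where in the polytope do its fibers lie? Does it account for all equivariantly non-displaceable fibers?

\subsection{The setup}\label{setup}

Let $(X,\omega,T^n,\mu)$ be a compact symplectic toric manifold. Let $N$ be the integral lattice of $T^n$ and $M$ its dual, with fixed dual bases. Write the moment polytope as
\[
\Delta=\{u\in M_\R \mid l_i(u):=\pair{u,v_i}-\lambda_i\ge 0,\ 1\le i\le m\},
\]
where the $v_i\in N$ are the primitive inner normals of the facets. Put $L(u)=\mu^{-1}(u)$. If $D_i$ are the toric divisors, then $[\omega]=2\pi\sum_i l_i(u)[D_i]$ for every $u$. The Euler characteristic $\chi=\chi(X)$ is the number of vertices of $\Delta$.

Let $G\subset T^n$ be a connected subtorus of dimension $r$, with Lie algebra $\g$ and annihilator $\g^\perp\subset M_\R$. Put
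\[
k=n-r,\qquad N_G=N\cap\g,\qquad \bar N=N/N_G,
\]
and let $\bar v_i\in\bar N$ be the image of $v_i$.

Let $\Lambda$ be the Novikov field over $\C$, with variable $T$, valuation $\val$, valuation ring $\Lambda_0$ and maximal ideal $\Lambda_+$. It is complete and algebraically closed, with value group $\R$. Let $\trop:(\Lambda^*)^n\to M_\R$ be the coordinatewise valuation. The monomials $z_i=T^{-\lambda_i}y^{v_i}$ satisfy $\val z_i(y)=l_i(\trop y)$.

\begin{defn}
A \textbf{potential} is a series
\begin{equation}\label{potential}
W=\sum_{i=1}^m z_i+\sum_j c_j\,T^{\rho_j}\,z_1^{e_j^1}\cdots z_m^{e_j^m},
\qquad c_j\in\C,\quad e_j\in\N^m\setminus\{0\},\quad \rho_j>0,
\end{equation}
with $\rho_j\to\infty$ if the sum is infinite. Its logarithmic gradient is
\[
\Phi_W=\Big(y_1\frac{\partial W}{\partial y_1},\dots,y_n\frac{\partial W}{\partial y_n}\Big):\ \trop^{-1}(\Delta)\to N\otimes\Lambda_0 .
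\]
We let $\Crit_G^\Delta(W)$ be the analytic subspace of $\trop^{-1}(\interior\Delta)$ defined by the equations $\pair{\alpha,\Phi_W}=0$, $\alpha\in\g^\perp$.
\end{defn}

The function $\po$ is a potential, by \cite[Theorem 4.6]{I}; see also \cite[Section 2.2]{KL}. The main theorem of \cite{Xiao} says that the map $(u,b)\mapsto(e^{b_1}T^{u_1},\dots,e^{b_n}T^{u_n})$ identifies the pairs
\[
u\in\interior\Delta,\quad b\in H^1(L(u),\Lambda_0/2\pi\sqrt{-1}\,\Z)
\quad\text{with}\quad HF_G((L(u),b),(L(u),b),\Lambda_{nov})\ne0
\]
with the points of $\Crit_G^\Delta(\po)$. Here $\Lambda_{nov}$ is the universal Novikov field. We use this theorem only to interpret our results in terms of $HF_G$.

We compare three subsets of $\interior\Delta$.
\begin{itemize}
\item $\cT_G=\trop(\Crit_G^\Delta(\po))$ is the set of $u$ such that $HF_G\neq0$ for some $b$.
\item $\cB_G$ is the set of $u$ such that, for every non-zero $\alpha\in\g^\perp$, the minimum
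\begin{equation}\label{twice}
\min\{\,l_i(u)\mid \pair{\alpha,v_i}\ne0\,\}
\end{equation}
is attained by at least two indices $i$.
\item $\cN_G$ is the set of $u$ such that no $G$-equivariant Hamiltonian isotopy displaces $L(u)$.
\end{itemize}
Membership in $\cB_G$ depends only on how the numbers $l_i(u)$ are ordered, so $\cB_G$ is a polyhedral set. For trivial $G$ it is the set of bulk-balanced fibers \cite[Theorems A and B]{KL}.

\begin{defn}
The class $[\omega]$ is \textbf{generic} if the following holds for every partition of $\{1,\dots,m\}$. If $[\omega]$ lies in the span of the classes $\sum_{i\in J}[D_i]$, where $J$ runs over the blocks, then these classes span $H^2(X,\R)$.
\end{defn}
This excludes finitely many proper linear subspaces of $H^2(X,\R)$, which do not depend on $G$. On $\proj^n$ every symplectic class is generic.

\subsection{Main results}

\begin{enumerate}[1.]
\item \textbf{The space $\Crit_G^\Delta(\po)$ always has dimension $r$.}
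\begin{thm*}[Theorem \ref{dimension}]
For every $X$ and $G$, the map $\Phi_{\po}$ from $\Crit_G^\Delta(\po)$ to the open polydisc $N_G\otimes\Lambda_+$ is finite and flat of degree $\chi(X)$. In particular, $\Crit_G^\Delta(\po)$ is a non-empty local complete intersection of pure dimension $r$.
\end{thm*}

\item \textbf{The location of the fibers with non-zero equivariant Floer cohomology.}
\begin{thm*}[Corollary \ref{pure}, Theorem \ref{location}, Corollary \ref{generic}, Proposition \ref{levels}]\leavevmode
\begin{enumerate}[i)]
\item $\cT_G$ is a polyhedral set of pure dimension $r$ contained in $\cB_G$. It meets every interior level of the moment map of $G$.
\item The two sets agree near $u\in\cB_G$ if and only if $\cB_G$ has dimension $r$ at $u$.
\item If $r\ge n-1$ or $[\omega]$ is generic, then $\cT_G=\cB_G$. If $[\omega]$ is generic, then $\Crit_G^\Delta(\po)$ is smooth.
\end{enumerate}
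\end{thm*}
Without a hypothesis, $\cT_G$ need not equal $\cB_G$, and it need not even be computed by the leading order potential $\sum z_i$ (Example \ref{wall}). It is always computed by an explicit finite truncation of $\po$ (Proposition \ref{truncation}).

\item \textbf{Non-displaceability over an arbitrary valued field.}
\begin{thm*}[Theorem \ref{ND}]
Let $\F$ be a field of characteristic zero with a real-valued non-Archimedean valuation. If there are $\zeta_1,\dots,\zeta_m\in\F$ with $\val\zeta_i=l_i(u)$ and $\sum_i\zeta_i\bar v_i=0$, then $u\in\cN_G$.
\end{thm*}
The choice $\F=\Lambda$ gives $\cB_G\subset\cN_G$, which contains the inclusion $\cT_G\subset\cN_G$ of \cite{Xiao}. Fields in which a prime has positive valuation give further fibers.

\item \textbf{The converse of the non-displaceability theorem.}
\begin{thm*}[Theorem \ref{converse} and Example \ref{threefold}]\leavevmode
\begin{enumerate}[i)]
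\item For $X=\proj^n$, we have $\cT_G=\cN_G$ if and only if every stabilizer of the $G$-action is connected.
\item Let $X=\mathbb{P}(\mathcal O\oplus\mathcal O(2))\to\proj^2$ and let $G$ be trivial. For a non-empty open set of symplectic classes, $\cN_G$ is a closed segment of positive length, and no interior point of the segment lies in $\cB_G$.
\end{enumerate}
\end{thm*}
Kim and Lee \cite[Section 1]{KL}, rephrasing a question from \cite{II}, ask whether for trivial $G$ every fiber outside $\cB_G$ is displaceable. Part ii) shows that the answer is no. We do not determine $\cN_G$ for general $X$ and $G$.
\end{enumerate}

Several of our methods come from earlier work. Reduction to the Stanley--Reisner ring is used in \cite{III} and by Smith \cite{Sm}, and Proposition \ref{free} is a rigid analytic analogue of the freeness in Iritani's formal equivariant mirror \cite{Ir}. The lifting in Theorem \ref{location} is in the spirit of Osserman--Payne \cite{OP}, whose results are applied to toric fibers in \cite{KL}. Proposition \ref{levels} adapts arguments of \cite{I,JR}. Counting discs in $\C^m$ modulo a torus is Woodward's idea \cite{W}, and the case $\F=\Lambda$ of Theorem \ref{ND} is close to the results of \cite{W,KL}. Adding a $p$-adic valuation to the action filtration is due to Sun \cite{Sun}, who used it for spectral invariants of $\proj^n$ and obtained an interval of non-displaceable tori in $\proj^2$. Floer cohomology of toric fibers in characteristic two was studied by Alston--Amorim \cite{AA}.

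\section{The dimension of \texorpdfstring{$\Crit_G^\Delta(\po)$}{Crit}}

In this section $W$ is any potential.

\subsection{The logarithmic gradient is finite and flat}

For $v\in N$, put $\psi(v)=\min_{u\in\Delta}\pair{u,v}$ and $z_v=T^{-\psi(v)}y^v$. If $v=\sum n_iv_i$, with $n_i\in\N$, is the expression of $v$ in the generators of a cone of the normal fan that contains it, then $z_v=\prod z_i^{n_i}$. The space $\trop^{-1}(\Delta)$ is affinoid \cite[Proposition 6.9]{Ra}, and its algebra is
\[
A=\Big\{\sum_{v\in N}a_vz_v \;\Big|\; a_v\in\Lambda,\ \val a_v\to\infty\Big\}.
\]
Let $A^\circ\subset A$ be the subring where all $a_v\in\Lambda_0$.

Differentiating \eqref{potential} gives $\Phi_W=\sum_i w_iv_i$, where $w_i=z_i+\sum_jc_je_j^iT^{\rho_j}z^{e_j}$. Every term of $w_i$ is divisible by $z_i$. Hence, for some $\rho>0$,
\begin{equation}\label{unit}
\Phi_W=\sum_{i=1}^m w_iv_i,\qquad w_i=z_i(1+h_i),\qquad h_i\in T^\rho A^\circ .
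\end{equation}
In particular, $\val w_i(y)=l_i(\trop y)$.

\begin{prop}\label{free}
Let $\Lambda_0\pair{\xi_1,\dots,\xi_n}$ act on $A^\circ$ through the components of $\Phi_W$. Then $A^\circ$ is a free module of rank $\chi$.
\end{prop}

\begin{proof}
We have $z_vz_{v'}=T^{\psi(v+v')-\psi(v)-\psi(v')}z_{v+v'}$. Let $q$ be a vertex of $\Delta$ at which $\pair{\cdot,v+v'}$ is minimal. The exponent equals
\[
\big(\pair{q,v}-\psi(v)\big)+\big(\pair{q,v'}-\psi(v')\big),
\]
which is a combination of the numbers $l_i(q)$ with coefficients in $\N$. It vanishes exactly when $v$ and $v'$ lie in a common cone. Otherwise it is at least $\epsilon_0$, the smallest positive value of any $l_i$ at any vertex. So for $\epsilon=\min(\epsilon_0,\rho)$,
\[
A^\circ/T^\epsilon A^\circ\cong SR\otimes_\C(\Lambda_0/T^\epsilon\Lambda_0),
\]
where $SR$ is the Stanley--Reisner ring of the fan, generated by the images $Z_i$ of the $z_i$. By \eqref{unit}, the components of $\Phi_W$ reduce to the components $\theta_1,\dots,\theta_n$ of $\sum Z_iv_i$.

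The ring $SR$ is $H^*_{T^n}(X,\C)$, and $\C[\theta_1,\dots,\theta_n]$ is $H^*(BT^n,\C)$; see \cite[Section 12.4]{CLS}. Since $X$ has no odd cohomology, $SR$ is free of rank $\chi$ over $\C[\theta]$. Lifting a basis gives a module map $\Lambda_0\pair{\xi}^{\oplus\chi}\to A^\circ$ that is bijective modulo $T^\epsilon$. It is surjective by successive approximation, as both sides are complete. An element of the kernel is divisible by $T^\epsilon$, and the quotient is again in the kernel because $A^\circ$ is torsion-free. So the kernel is zero.
\end{proof}

\begin{thm}\label{dimension}
The map $\Phi_W:\Crit_G^\Delta(W)\to N_G\otimes\Lambda_+$ is finite and flat of degree $\chi$. The space $\Crit_G^\Delta(W)$ is a non-empty local complete intersection of pure dimension $r$.
\end{thm}

\begin{proof}
By Proposition \ref{free}, $\Phi_W$ is finite and flat of degree $\chi$ from $\trop^{-1}(\Delta)$ to the closed polydisc $N\otimes\Lambda_0$. Let $u=\trop y$. If $u\in\interior\Delta$, then all $w_i(y)$ lie in $\Lambda_+$. If $u\in\partial\Delta$, the residue of $\Phi_W(y)$ in $N\otimes\C$ is a combination, with non-zero coefficients, of the $v_i$ with $l_i(u)=0$. These vectors are linearly independent, so the residue is non-zero. Therefore
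\[
\Phi_W^{-1}(N\otimes\Lambda_+)=\trop^{-1}(\interior\Delta),
\qquad
\Phi_W^{-1}(N_G\otimes\Lambda_+)=\Crit_G^\Delta(W).
\]
The first assertion follows by base change. A finite flat map of positive degree is surjective and preserves the dimensions of local rings. Hence $\Crit_G^\Delta(W)$ is non-empty and has dimension $r$ at every point. It is cut out by $n-r$ equations in a smooth space of dimension $n$, so it is a local complete intersection.
\end{proof}

\subsection{Truncation of the potential}

Let $\ell=\max_i\max_\Delta l_i$.

\begin{prop}\label{truncation}
Let $W'$ be the Laurent polynomial obtained from $W$ by deleting the terms with $\rho_j>\chi\ell$. Then $\trop\Phi_W^{-1}(\xi)=\trop\Phi_{W'}^{-1}(\xi)$ for every $\xi\in N\otimes\Lambda_0$. In particular, $\Crit_G^\Delta(W)$ and $\Crit_G^\Delta(W')$ have the same tropicalization for every $G$.
\end{prop}

\begin{proof}
There is $E>\chi\ell$ with $\Phi_W\equiv\Phi_{W'}$ modulo $T^EA^\circ$. We use only this congruence, so it suffices to prove one inclusion. Let $\Phi_W(y)=\xi$. The algebra $B=A^\circ/(\Phi_{W'}-\xi)$ is free of rank $\chi$ over $\Lambda_0$, by Proposition \ref{free}. Evaluation at $y$ defines a homomorphism $B\to\Lambda_0/T^E\Lambda_0$.

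Let $y^{(1)},\dots,y^{(\chi)}$ be the points of $\Phi_{W'}^{-1}(\xi)$, with multiplicity. Suppose $\trop y^{(j)}\ne\trop y$ for all $j$. Then for each $j$ there is $i$ such that $z_i(y^{(j)})$ and $z_i(y)$ have different valuations, so that their difference has valuation at most $\ell$. For general $c\in\C^m$, the function $f=\sum_ic_i(z_i-z_i(y))$ therefore satisfies $\val f(y^{(j)})\le\ell$ for all $j$.

The determinant of multiplication by $f$ on $B$ is $\prod_jf(y^{(j)})$, which has valuation at most $\chi\ell$. By the Cayley--Hamilton theorem it lies in $fB$. Since $f(y)=0$, it maps to zero in $\Lambda_0/T^E\Lambda_0$. This contradicts $E>\chi\ell$.
\end{proof}

\begin{cor}\label{pure}
The set $\cT_G$ is the intersection of $\interior\Delta$ with a rational polyhedral complex of pure dimension $r$.
\end{cor}

\begin{proof}
Let $W'$ be the truncation of $\po$. The equations $\pair{\alpha,\Phi_{W'}}=0$, $\alpha\in\g^\perp$, define an algebraic subvariety of $(\Lambda^*)^n$. Let $V$ be the union of its components that meet $\trop^{-1}(\interior\Delta)$. Each has dimension at least $r$ by Krull's theorem, and at most $r$ by Theorem \ref{dimension} for $W'$. By Proposition \ref{truncation}, $\cT_G=\trop(V)\cap\interior\Delta$. Since the value group is $\R$, the valuations of the $\Lambda$-points of an irreducible $r$-dimensional variety form a rational polyhedral complex of pure dimension $r$ \cite[Theorems 3.2.3 and 3.3.5]{MS}.
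\end{proof}

\section{The tropicalization of \texorpdfstring{$\Crit_G^\Delta(\po)$}{Crit}}

\subsection{Leading terms}\label{leading}

Fix $u\in\interior\Delta$ and put $a_i=l_i(u)$. For non-zero $\alpha\in\g^\perp$, let $t(\alpha)$ be the minimum \eqref{twice}, and define the linear form
\[
g_\alpha(Z_1,\dots,Z_m)=\sum_{i:\ a_i=t(\alpha)}\pair{\alpha,v_i}Z_i .
\]
Thus $u\in\cB_G$ if and only if no $g_\alpha$ is a monomial.

Run through the indices in an order in which $a_i$ is non-decreasing, and keep $i$ if $\bar v_i$ is not in the real span of the earlier vectors. We obtain a set $I$ of $k$ indices such that $(\bar v_j)_{j\in I}$ is a basis of $\bar N_\R$. Let $(\alpha_j)_{j\in I}$ be the dual basis of $\g^\perp$. By construction, $\pair{\alpha_j,v_i}\ne0$ implies $a_i\ge a_j$. Hence $t(\alpha_j)=a_j$ and
\[
g_j:=g_{\alpha_j}=Z_j+\sum_{i\notin I:\ a_i=a_j}\pair{\alpha_j,v_i}Z_i .
\]
For $\alpha=\sum_{j\in I}c_j\alpha_j\neq0$, it follows that
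\begin{equation}\label{span}
t(\alpha)=\min\{a_j\mid c_j\ne0\},\qquad g_\alpha=\sum_{j\in I:\ a_j=t(\alpha)}c_jg_j .
\end{equation}
Let $Y=\{Z\in(\C^*)^m\mid g_j(Z)=0\text{ for all } j\in I\}$. If non-empty, it is smooth of dimension $m-k$.

\begin{lem}\label{equivalent}
The following are equivalent.
\begin{enumerate}[i)]
\item $u\in\cB_G$.
\item No $g_j$, $j\in I$, is a monomial.
\item $Y\ne\emptyset$.
\item There are $\zeta_i\in\Lambda$ with $\val\zeta_i=a_i$ and $\sum_i\zeta_i\bar v_i=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly i) implies ii). Given ii), choose the $Z_i$, $i\notin I$, generally and solve $g_j=0$ for $Z_j$. This gives a point of $Y$. Given $Z\in Y$, put $\zeta_i=Z_iT^{a_i}$ for $i\notin I$, and $\zeta_j=-\sum_{i\notin I}\pair{\alpha_j,v_i}\zeta_i$ for $j\in I$. The leading term of $\zeta_j$ is $Z_jT^{a_j}$, so iv) holds. Finally, iv) gives $\sum_i\pair{\alpha,v_i}\zeta_i=0$ for all $\alpha\in\g^\perp$. The least valuation in a vanishing sum occurs at least twice, which is i).
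\end{proof}

Write the points over $u$ as $y=T^us$ with $s\in(\Lambda_0^\times)^n$. Over $u$, the space $\Crit_G^\Delta(\po)$ is defined by the $k$ functions
\[
f_j=T^{-a_j}\pair{\alpha_j,\Phi_{\po}}\in\Lambda_0\pair{s_1^{\pm1},\dots,s_n^{\pm1}},\qquad j\in I .
\]
By \eqref{unit}, their reductions modulo $\Lambda_+$ are
\begin{equation}\label{reduction}
\bar f_j=g_j\circ\iota,\qquad\text{where } \iota:(\C^*)^n\to(\C^*)^m,\quad \iota(s)=(s^{v_1},\dots,s^{v_m}).
\end{equation}
The homomorphism $\iota$ is a closed embedding because the $v_i$ generate $N$.

\subsection{Comparison with \texorpdfstring{$\cB_G$}{B}}

\begin{thm}\label{location}
We have $\cT_G\subset\cB_G$. For $u\in\cB_G$, the two sets agree in a neighborhood of $u$ if and only if $\cB_G$ has dimension $r$ at $u$.
\end{thm}

\begin{proof}
For $y\in\Crit_G^\Delta(\po)$, the elements $\zeta_i=w_i(y)$ satisfy Lemma \ref{equivalent} iv). This proves the inclusion. The ``only if'' part follows from Corollary \ref{pure}.

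For the converse we show that $u\in\cT_G$ whenever $u\in\cB_G$ and $\cB_G$ has dimension at most $r$ at $u$. This suffices, since the bound on the dimension also holds at nearby points. The tangent cone
\[
\Gamma=\{x\in M_\R\mid u+\epsilon x\in\cB_G\text{ for all small }\epsilon>0\}
\]
is a finite union of polyhedral cones of dimension at most $r$. Choose a rational subspace $Q\subset M_\R$ of dimension $k$ with $Q\cap\Gamma=\{0\}$. Let $S\subset(\C^*)^n$ be the subtorus with cocharacter lattice $Q\cap M$.

We claim that the projection $\pi:Y\to(\C^*)^m/\iota(S)$ is proper. Let $Z(\tau)$ be a $\C((\tau))$-point of $Y$ whose image extends over $\tau=0$. Then there is $x\in Q$ with $\ord_\tau Z_i=\pair{x,v_i}$ for all $i$. By \eqref{span}, $g_\alpha(Z(\tau))=0$ for every $\alpha$. So the minimum of $\pair{x,v_i}$ over the indices occurring in $g_\alpha$ is attained twice. For small $\epsilon>0$, all strict inequalities among the $l_i(u)$ persist at $u+\epsilon x$, and therefore $u+\epsilon x\in\cB_G$. Thus $x\in Q\cap\Gamma=\{0\}$, and $Z(\tau)$ extends over $\tau=0$. The claim follows from the valuative criterion.

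A proper map of affine varieties is finite. The source of $\pi$ is non-empty by Lemma \ref{equivalent}, and source and target both have dimension $m-k$. So $\pi$ is surjective, and its fiber $Y\cap\iota(S)$ is finite and non-empty. By \eqref{reduction}, the $k$ functions $\bar f_j$ have a finite non-empty set of common zeros on the $k$-dimensional torus $S$. Lemma \ref{lift} i), applied to the restrictions of the $f_j$ to this subtorus, gives $u\in\cT_G$.
\end{proof}

\begin{cor}\label{generic}
If $r\ge n-1$ or $[\omega]$ is generic, then $\cT_G=\cB_G$. If $[\omega]$ is generic, then $\Crit_G^\Delta(\po)$ is smooth.
\end{cor}

\begin{proof}
For $r=n$ both sets are $\interior\Delta$. For $r=n-1$, the set $\cB_G$ lies in the union of the hyperplanes $\{l_i=l_j\}$, $i\neq j$, so the proof of Theorem \ref{location} applies at each of its points.

Let $[\omega]$ be generic and $u\in\cB_G$. Partition the indices according to the value of $a_i$. Since $[\omega]=2\pi\sum a_i[D_i]$, the block sums of the $[D_i]$ span $H^2(X,\R)=\R^m/M_\R$. Hence the torus $S'\subset(\C^*)^m$ of vectors that are constant on each block satisfies
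\[
S'\cdot\iota((\C^*)^n)=(\C^*)^m .
\]
Each $g_j$ involves only one block, so $S'$ preserves $Y$. It follows that $Y$ meets the image of $\iota$, and that every intersection is transverse. In other words, the $\bar f_j$ have a common zero, and their Jacobian has rank $k$ at every common zero. Lemma \ref{lift} ii) gives $u\in\cT_G$. At any point of $\Crit_G^\Delta(\po)$ over $u$, the Jacobian of the $f_j$ has rank $k$ because its reduction does. This proves smoothness.
\end{proof}

Let $\pr:M_\R\to\g^*$ be the restriction map, so that $\pr\circ\mu$ is the moment map of $G$. The next statement needs no hypothesis on $\omega$, and it includes the singular levels.

\begin{prop}\label{levels}
We have $\pr(\cT_G)=\pr(\interior\Delta)$.
\end{prop}

\begin{proof}
Let $c\in\pr(\interior\Delta)$. On the compact set $\Delta\cap\pr^{-1}(c)$, choose $u$ so that the non-decreasing rearrangement of $(l_1(u),\dots,l_m(u))$ is lexicographically maximal. Then $u\in\interior\Delta$. Every $g_\alpha$ has coefficients of both signs, since otherwise a small move in one of the directions $\pm\alpha$ would increase the rearrangement.

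We look for a common zero of the $\bar f_j$ of the form $s=\exp(x)$, where $x=\sum_{j\in I}x_j\alpha_j$ is real. Put $W_t(x)=\sum_{i:\,a_i=t}e^{\pair{x,v_i}}$. Then $\bar f_j=\partial W_{a_j}/\partial x_j$, and $W_t$ depends only on the $x_j$ with $a_j\le t$. If $\alpha\ne0$ lies in the span of the $\alpha_j$ with $a_j=t$, then $t(\alpha)=t$ by \eqref{span}, so $\pair{\alpha,v_i}>0$ for some $i$ with $a_i=t$. Hence, as a function of the $x_j$ with $a_j=t$, the function $W_t$ is proper and has positive definite Hessian.

Minimize $W_t$ in these variables, successively for increasing $t$. This gives a common zero of the $\bar f_j$. There the matrix $(\partial\bar f_j/\partial x_{j'})$ is block triangular with positive definite diagonal blocks. By Lemma \ref{lift} ii), $u\in\cT_G$.
\end{proof}

\subsection{Example}

\begin{eg}[The higher order terms can move $\cT_G$]\label{wall}
Let $G$ be trivial, and let $\Delta$ be the hexagon with
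\[
(l_1,\dots,l_6)=(1+u_2,\ 1-u_2,\ u_1-u_2,\ u_1,\ \tfrac12+u_1+u_2,\ 5-u_1).
\]
One checks from \eqref{twice} that $\cB_G\supset[1,\frac52]\times\{0\}$. Since $\cT_G$ is finite, $\cT_G\ne\cB_G$.

The divisor $D_4$ has self-intersection $-2$ and area $2\pi\cdot\frac12$, and all other $D_i$ have self-intersection at least $-1$. By the formula of Chan--Lau \cite[Theorem 1.2]{CL}, $\po=\sum z_i+T^{1/2}z_4$. That is,
\[
\po=T(y_2+y_2^{-1})+y_1\,q(y_2)+T^5y_1^{-1},\qquad q(y_2)=y_2^{-1}(1+y_2)(1+T^{1/2}y_2).
\]
The critical point equations are
\[
y_1^2\,q(y_2)=T^5,\qquad y_2^2\,(T+T^{1/2}y_1)=T+y_1 .
\]
Over $u=(2,0)$, write $y_1=T^2s$. The second equation gives $y_2=\pm(1+\frac12Ts+O(T^{3/2}))$. With the minus sign, $q(y_2)=\frac12Ts+O(T^{3/2})$, and the first equation becomes $s^3=2+O(T^{1/2})$. By Hensel's lemma, $(2,0)\in\cT_G$.

For the leading order potential $\sum z_i$, the second equation is unchanged and $q$ is replaced by $q-T^{1/2}$. This has valuation $0$ or $\frac12$ on the two branches, whereas the first equation requires valuation $1$. So $\sum z_i$ has no critical point over $(2,0)$.
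\end{eg}

\section{\texorpdfstring{$T^r$}{Tr}-equivariant non-displaceability}

\begin{thm}\label{ND}
Let $\F$ be a field of characteristic zero with a non-Archimedean valuation $\val:\F^*\to\R$, and let $u\in\interior\Delta$. Suppose there are $\zeta_1,\dots,\zeta_m\in\F$ with
\begin{equation}\label{relation}
\val\zeta_i=l_i(u),\qquad \sum_{i=1}^m\zeta_i\bar v_i=0\ \text{ in }\bar N\otimes\F .
\end{equation}
Then $u\in\cN_G$. In particular, $\cB_G\subset\cN_G$.
\end{thm}

The last assertion is the case $\F=\Lambda$, by Lemma \ref{equivalent}. The proof follows Gromov's method \cite{Gr}, and the identity \eqref{master} below is an equivariant form of one used by Fukaya \cite{Fu}. All counts are integers, which is why $\val$ may be non-trivial on $\Q$. We need no virtual techniques. We use Gromov compactness for discs \cite{Fr}, and the gluing and orientation theorems for transversely cut out discs (\cite[Section 4]{BC1}, \cite[Appendix A]{BC2}, \cite[Chapter 8]{FOOO}).

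We may assume that $\F$ is complete. For the rest of the section we assume \eqref{relation} and $u\notin\cN_G$, and we derive a contradiction.

\subsection{The moduli space \texorpdfstring{$\cM(\beta)$}{M(beta)}}

Let $\be_1,\dots,\be_m$ be the standard basis of $\Z^m$, and let $K_0$ be the kernel of the map $T^m\to T^n$ given by $\be_i\mapsto v_i$. In Delzant's construction, $X=\Sigma/K_0$ for a compact level set $\Sigma\subset\C^m$ of the moment map of $K_0$. The preimage of $L(u)$ is the product torus
\[
\LL=\{x\in\C^m\mid \tfrac12|x_i|^2=a_i\},\qquad a_i=l_i(u).
\]
Let $K\subset T^m$ be the preimage of $G$. It is connected, because $K_0$ and $G$ are. The torus $\bar T=T^m/K$ has dimension $k$, and $H_1(\bar T,\Z)=\bar N$.

By averaging, the displacing isotopy is generated by a $G$-invariant Hamiltonian. Pull it back to $\Sigma$, extend it to $\C^m$ with compact support, and average over $K$. The flow of the resulting Hamiltonian $H_t$ preserves $\Sigma$ and covers the given isotopy. So $H_t$ is $K$-invariant and its time-one map displaces $\LL$.

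A class $\beta\in\pi_2(\C^m,\LL)=\Z^m$ has area $2\pi\sum a_i\beta_i$ and Maslov index $2|\beta|$, where $|\beta|=\sum\beta_i$. The $i$-th coordinate of a holomorphic disc in class $\beta$ is a multiple of a Blaschke product of degree $\beta_i$. In particular $\beta\in\N^m$, and the $i$-th coordinate is constant if $\beta_i=0$. All these discs are regular \cite{CO}.

Choose the following smooth data.
\begin{itemize}
\item A function $\kappa:[0,\infty)\to[0,1]$ that vanishes only at $0$ and equals $1$ on $[1,\infty)$.
\item A non-decreasing function $\varphi:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put $\varphi_R(s)=\kappa(R)\varphi(R+s)\varphi(R-s)$.
\item A $K$-equivariant map $\nu:\R^2\times\C^m\to\C^m$ with $|\nu|\le1$, supported in $[-1,1]\times[0,1]\times U$. Here $U$ is a fixed compact $T^m$-invariant neighborhood of $\LL$ in $(\C^*)^m$.
\end{itemize}

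\begin{defn}
Let $\cM(\beta)$ be the space of pairs $(R,w)$, where $R\ge0$ and $w:\R\times[0,1]\to\C^m$ is a map of finite energy and class $\beta$, with boundary on $\LL$, satisfying
\[
\partial_sw+\sqrt{-1}\,\big(\partial_tw-\varphi_R(s)X_{H_t}(w)\big)=\kappa(R)\,\nu(s,t,w).
\]
\end{defn}
Such a map is holomorphic for $|s|>R+1$, so it extends to the closed disc and has a value $w(+\infty)\in\LL$. The group $K$ acts freely on $\cM(\beta)$, and this evaluation map is equivariant.

\begin{lem}\label{moduli}
For generic $\nu$, the following holds.
\begin{enumerate}[i)]
\item Each $\cM(\beta)$ is an oriented manifold of dimension $m+2|\beta|+1$. Its boundary $\{R=0\}$ consists of the holomorphic discs in class $\beta$.
\item A sequence of solutions whose areas are bounded above has a subsequence that Gromov converges to a solution with trees of holomorphic discs attached. In particular, only finitely many $\beta$ below a given area have $\cM(\beta)\neq\emptyset$.
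\end{enumerate}
\end{lem}

\begin{proof}
i) The solutions with $R=0$ are regular. A solution with $R>0$ maps a non-empty open subset of $(-1,1)\times(0,1)$, near $t=0$, into the interior of $U$. Since $K$ acts freely on $U$, equivariance does not constrain the value of $\nu$ at a point $(s,t,w(s,t))$ over this open set, and variations of $\nu$ can be localized in $(s,t)$. An element of the cokernel that annihilates all variations of $\nu$ thus vanishes on an open set, and so vanishes identically by unique continuation. The Sard--Smale theorem gives regularity for generic $\nu$. The standard spin structure of $\LL$ gives the orientation.

ii) Outside a fixed ball the solutions are holomorphic, so they stay in that ball by the maximum principle. Pair the equation with $\partial_sw$ and integrate by parts. Since $\int|\varphi_R'|\le2$ and $\|\nu\|_{L^2}^2\le2$, we get
\[
\tfrac12\|\partial_sw\|_{L^2}^2\le 2\pi\sum a_i\beta_i+2\max|H|+1 .
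\]
As $\LL$ is displaced, there is $\delta>0$ such that $\int_0^1|\dot x-X_{H_t}(x)|^2dt\ge\delta$ for every path $x$ with both ends on $\LL$. Applying this to $w(s,\cdot)$ for $1\le|s|\le R$ gives $2(R-1)\delta\le\|\partial_sw\|^2_{L^2}$. So the energy and $R$ are both bounded, and Gromov compactness applies. There are no sphere bubbles in $\C^m$.
\end{proof}

\subsection{Solutions with a boundary constraint}

A \textbf{cell} is a smooth map $P$ from an oriented product of simplices to $\bar T$. Cells are multiplied using the group law: $(PP')(x,x')=P(x)P'(x')$. Let $\gamma_i:[0,1]\to\bar T$ be the image of the $i$-th coordinate circle of $T^m$. Its homology class is $\bar v_i$. By \eqref{relation}, there is a smooth singular $2$-chain $C$ with coefficients in $\F$ such that
\[
\partial C=\gamma:=\sum_{i=1}^m\zeta_i\gamma_i .
\]
From now on we use only the countably many cells that are products of the $\gamma_i$, the simplices of $C$, and their faces. This includes the empty product $1$.

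By Sard's theorem we can choose $x_0\in\LL$ such that every map $x\mapsto P(x)\cdot[x_0]\in\LL/K$ is transverse to the evaluation maps $\cM(\beta)\to\LL/K$ and $\partial\cM(\beta)\to\LL/K$, for all $\beta$. Choose a lift $\tilde P$ of $P$ to $T^m$, and put
\[
\cM(\beta;P)=\{(R,w,x)\mid (R,w)\in\cM(\beta),\ w(+\infty)=\tilde P(x)\cdot x_0\}.
\]
By equivariance, this fiber product is transverse. It is oriented, and
\begin{equation}\label{dim}
\dim\cM(\beta;P)=2|\beta|+1+\dim P .
\end{equation}
Two lifts differ by a map to $K$, which is homotopic to the constant map $1$. Acting by this homotopy shows that the oriented manifold $\cM(\beta;P)$ does not depend on the lift.

\begin{lem}\label{ends}
If the dimension \eqref{dim} is $0$, then $\cM(\beta;P)$ is finite. If it is $1$, then the ends of $\cM(\beta;P)$ correspond bijectively to the points of
\[
\bigsqcup_{i=1}^m\cM(\beta-\be_i;\gamma_iP).
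\]
The sign of an end is the product of the sign of the corresponding point, a sign $\epsilon_i$ depending only on $i$, and a sign depending only on $\dim P$.
\end{lem}

\begin{proof}
Consider a limit of a sequence in $\cM(\beta;P)$. Let $(R,w)$ be its main component, $x$ the limit point in the domain of $P$, and $\beta'\in\N^m$ the total class of the bubbles. Put $J=\{i\mid\beta_i'>0\}$. The coordinates outside $J$ are constant on every bubble. So $w(+\infty)$ differs from $\tilde P(x)\cdot x_0$ by a rotation of the coordinates in $J$. Hence $\cM(\beta-\beta';(\prod_{i\in J}\gamma_i)P)$ is non-empty. Its dimension is
\[
\dim\cM(\beta;P)-2|\beta'|+|J|\ \le\ \dim\cM(\beta;P)-|\beta'| .
\]
In dimension $0$ this forces $\beta'=0$, which proves finiteness. In dimension $1$ it forces $\beta'=0$ or $\beta'=\be_i$ for some $i$.

Suppose $\beta'=\be_i$. The limit gives a point of the zero-dimensional space $\cM(\beta-\be_i;\gamma_iP)$. By transversality, this point has $R>0$ and lies over the interior of the domain of $\gamma_iP$. In particular the angle of rotation is non-zero, so $w(+\infty)\ne\tilde P(x)\cdot x_0$. The single bubble is therefore attached at $+\infty$ and carries the constrained point.

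Let $\cM_2(\be_i)$ be the space of holomorphic discs in class $\be_i$ with two distinct boundary marked points, modulo automorphisms. The value at one marked point and the angle between the two identify it with $\LL\times(0,1)$. So the broken configurations above form the transverse fiber product of $\cM(\beta-\be_i)$, $\cM_2(\be_i)$ and $\tilde P$, and this fiber product is $\cM(\beta-\be_i;\gamma_iP)$. By the gluing theorem, each of its points is the limit of exactly one end.

The gluing map carries the fiber product orientation to the boundary orientation, up to a sign depending only on the parities of the dimensions of the factors \cite[Proposition 8.3.3]{FOOO}. These parities do not depend on $\beta$ or $i$, because all Maslov indices are even. Finally, $\cM_2(\be_i)$ is connected, so its orientation differs from that of $\LL\times(0,1)$ by a single sign $\epsilon_i$.
\end{proof}

For a cell $P$ of odd dimension, define
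\[
\n(P)=\sum_{\beta:\ 2|\beta|+1+\dim P=0}\#\cM(\beta;P)\prod_{i=1}^m(\epsilon_i\zeta_i)^{\beta_i}\ \in\F ,
\]
where $\#$ is the signed count. Integers have non-negative valuation, so the term indexed by $\beta$ has valuation at least $\sum a_i\beta_i$. By Lemma \ref{moduli} ii), the series converges. Extend $\n$ linearly over $\F$. It is unchanged by orientation-preserving permutations of the factors of a cell.

\subsection{Proof of Theorem \ref{ND}}

Let $P$ be a cell of dimension $2d$ and let $|\beta|=-d$. The compactification of the one-manifold $\cM(\beta;P)$ has three kinds of boundary points: those over the faces of $P$, the ends described in Lemma \ref{ends}, and those with $R=0$. The last kind requires $\beta\in\N^m$. It thus occurs only for $d=0$ and $\beta=0$, where it consists of one constant disc.

The signed number of boundary points is zero. Multiply this relation by $\prod_j(\epsilon_j\zeta_j)^{\beta_j}$ and sum over $\beta$. Up to an overall sign, the ends contribute $\sum_i\epsilon_i(\epsilon_i\zeta_i)\,\n(\gamma_iP)=\n(\gamma P)$. Taking $P=1$ for $d=0$, we obtain
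\begin{equation}\label{master}
\n(\gamma)=\pm1,\qquad \n(\gamma P)=\pm\,\n(\partial P)\quad(\dim P=2d>0),
\end{equation}
where the second sign depends only on $d$.

By linearity, \eqref{master} applies to $P=C^d$. The chain $\partial(C^d)$ is the sum of the $d$ products $C^j\gamma\, C^{d-1-j}$. Since $C$ has even dimension, each of them differs from $\gamma C^{d-1}$ by an orientation-preserving permutation of the factors. Hence $\n(\gamma C^d)=\pm d\,\n(\gamma C^{d-1})$, and by induction
\[
\n(\gamma C^d)=\pm\,d!\ne0\qquad\text{for all }d\ge0 .
\]
On the other hand, $\n(\gamma C^d)$ involves only classes with $|\beta|=-d-1$. For these, the manifold $\cM(\beta)/K$ has dimension $k-2d-1$, so it is empty for large $d$. Then $\n(\gamma C^d)=0$, a contradiction. \qed

\section{The converse of the non-displaceability theorem}

\subsection{Unimodular subtori}

The following is an equivariant case of McDuff's method of probes \cite{Mc}. We use the notation of Section \ref{leading}.

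\begin{lem}\label{probe}
Let $\alpha\in M\cap\g^\perp$ be non-zero and satisfy $\pair{\alpha,v_i}\in\{0,\pm1\}$ for all $i$. If $g_\alpha$ is a monomial, then $u\notin\cN_G$.
\end{lem}

\begin{proof}
After changing the sign of $\alpha$, we have $g_\alpha=Z_j$. For small $\epsilon>0$, consider the segment $\{u+\tau\alpha\mid -a_j\le\tau<a_j+\epsilon\}$. On it $l_j=a_j+\tau$. For $i\ne j$, either $l_i$ is constant or $l_i\ge a_i-|\tau|>0$. So the segment starts in the interior of the $j$-th facet and otherwise lies in $\interior\Delta$.

The subtorus $G'=\ker\alpha$ contains $G$. It acts freely on the preimage of the segment because $\pair{\alpha,v_j}=1$. This preimage is open in a level set of the moment map of $G'$. Its quotient is an open disc of area $2\pi(2a_j+\epsilon)$, in which $L(u)/G'$ encloses area $2\pi a_j$. A compactly supported Hamiltonian on the disc displaces this circle. Its pullback extends to a $G'$-invariant Hamiltonian on $X$, whose flow displaces $L(u)$.
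\end{proof}

Call $G$ \textbf{unimodular} if every basis of $\bar N_\R$ chosen from the $\bar v_i$ is a $\Z$-basis of $\bar N$.

\begin{thm}\label{converse}\leavevmode
\begin{enumerate}[i)]
\item For any $X$, if $G$ is unimodular, then $\cN_G=\cB_G$.
\item For $X=\proj^n$, the following are equivalent: $\cN_G=\cT_G$; $G$ is unimodular; every stabilizer of the $G$-action is connected.
\end{enumerate}
\end{thm}

\begin{proof}
i) Theorem \ref{ND} gives $\cB_G\subset\cN_G$. If $u\notin\cB_G$, some $g_j$ is a monomial, by Lemma \ref{equivalent}. By unimodularity and Cramer's rule, $\alpha_j$ is integral and $\pair{\alpha_j,v_i}\in\{0,\pm1\}$ for all $i$. So Lemma \ref{probe} applies.

ii) Here $m=n+1$, $\sum v_i=0$, and $\sum l_i$ is a constant, which we normalize to $1$. Every proper subset $J$ of the indices defines a face. Over its relative interior, the stabilizer in $G$ is the kernel of $T^J\to T^n/G$. The component group of this kernel is the torsion subgroup of $\bar N/\sum_{i\in J}\Z\bar v_i$.

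If all these groups vanish, then taking for $J$ the index set of a basis shows that $G$ is unimodular. Conversely, let $G$ be unimodular. A maximal independent subset of $(\bar v_i)_{i\in J}$ extends to a $\Z$-basis. It therefore generates a saturated sublattice, which contains all $\bar v_i$, $i\in J$. So the torsion vanishes, and the last two conditions are equivalent.

By Corollary \ref{generic}, $\cT_G=\cB_G$. In view of i), it remains to find a point of $\cN_G\setminus\cB_G$ when $G$ is not unimodular. Choose a basis $(\bar v_j)_{j\in J}$ of $\bar N_\R$ that generates a sublattice of index divisible by a prime $p$. There are integers $c_j$, $j\in J$, not all divisible by $p$, with $\sum_{j\in J} c_j\bar v_j\in p\bar N$. Put $c_i=0$ for $i\notin J$. Since the $\bar v_i$ generate $\bar N$, there are integers $c_i'\equiv c_i\pmod p$ with $\sum_{i=1}^{m}c_i'\bar v_i=0$. Adding the same large multiple of $p$ to every $c_i'$, we may assume that none is zero.

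Put $\zeta_i=pc_i'\in\Q_p$, and scale the $p$-adic valuation so that $\sum\val\zeta_i=1$. Then there is $u\in\interior\Delta$ with $l_i(u)=\val\zeta_i$ for all $i$, and $u\in\cN_G$ by Theorem \ref{ND}. The smallest of the $l_i(u)$ occur exactly at the $j\in J$ with $p\nmid c_j$. Let $\alpha\in\g^\perp$ be the member of the basis dual to $(\bar v_j)_{j\in J}$ that corresponds to one such $j$. Then $g_\alpha=Z_j$, so $u\notin\cB_G$.
\end{proof}

\subsection{Example}

\begin{eg}[Non-displaceable fibers that are not bulk-balanced]\label{threefold}
Let $G$ be trivial and $h>2$. Let $\Delta\subset\R^3$ be given by
\[
(l_1,\dots,l_5)=(u_1,\ u_2,\ 1-u_1-u_2+2u_3,\ u_3,\ h-u_3).
\]
Then $X$ is the Fano threefold $\mathbb P(\mathcal O\oplus\mathcal O(2))\to\proj^2$. Up to scale, these polytopes realize an open set of symplectic classes. Put $t(s)=(1+2s)/3$ and $u(s)=(t(s),t(s),s)$. The points $u(s)$ are the points with $l_1=l_2=l_3$. We claim that
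\[
\cN_G=\Big\{u(s)\ \Big|\ 1\le s\le\frac{3h-1}{5}\Big\},
\]
and that $u(s)\notin\cB_G$ for $1<s<(3h-1)/5$. Note that the interval $[1,(3h-1)/5]$ is defined by the inequality $t(s)\le\min(s,h-s)$, and that it contains $h/2$ in its interior.

\emph{The other fibers are displaceable.} The covectors $(1,0,0)$, $(0,1,0)$ and $(1,0,1)$ pair with $(v_1,\dots,v_5)$ to give
\[
(1,0,-1,0,0),\qquad(0,1,-1,0,0),\qquad(1,0,1,1,-1).
\]
By Lemma \ref{probe}, the first two displace $L(u)$ unless $l_1=l_2=l_3$. The third displaces $L(u(s))$ when $s$ is outside the interval, since then $\min(s,h-s)<t(s)$ and $s\ne h-s$.

\emph{The fibers over the segment are non-displaceable.} Let $s\ne h/2$ lie in the interval, and put $\eta=\min(s,h-s)-t(s)\ge0$. Let $\F$ be the fraction field of the ring of finite sums $\sum c_\lambda T^\lambda$, with $c_\lambda\in\Q$ and $\lambda\in\R$. Give it the Gauss valuation
\[
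\val\sum c_\lambda T^\lambda=\min_{c_\lambda\neq0}\,(\lambda+\eta\ord_2c_\lambda).
\]
Put $\zeta_1=\zeta_2=\zeta_3=T^{t(s)}$. The relation $\sum\zeta_iv_i=0$ becomes $\zeta_5-\zeta_4=2T^{t(s)}$, whose right side has valuation $\min(s,h-s)$. If $s<h/2$, take $\zeta_5=T^{h-s}$ and solve for $\zeta_4$. If $s>h/2$, take $\zeta_4=T^s$ and solve for $\zeta_5$. In both cases \eqref{relation} holds, so $u(s)\in\cN_G$ by Theorem \ref{ND}. Displaceability is an open condition, so $u(h/2)\in\cN_G$ too. (This last fiber carries a critical point of the potential in characteristic two, the setting of \cite{AA}.)

\emph{The interior fibers are not bulk-balanced.} The covector $\alpha=(0,0,1)$ has pairings $(0,0,2,1,-1)$. In the interior of the interval we have $t(s)<\min(s,h-s)$, so $g_\alpha=2Z_3$ and $u(s)\notin\cB_G$.
\end{eg}

\appendix
\section{Lifting zeros from the residue field}

\begin{lem}\label{lift}
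Let $f_1,\dots,f_k\in O:=\Lambda_0\pair{s_1^{\pm1},\dots,s_d^{\pm1}}$ have reductions $\bar f_j\in\C[s^{\pm1}]$. Suppose that one of the following holds.
\begin{enumerate}[i)]
\item $d=k$, and the common zeros of the $\bar f_j$ in $(\C^*)^k$ form a finite non-empty set.
\item The $\bar f_j$ have a common zero in $(\C^*)^d$ at which their Jacobian has rank $k$.
\end{enumerate}
Then the $f_j$ have a common zero in $(\Lambda_0^\times)^d$.
\end{lem}

\begin{proof}
Case ii) is Hensel's lemma. In case i), at each point of $(\C^*)^k$ either some $\bar f_j$ is a unit or the $\bar f_j$ form a regular sequence. So their first Koszul homology vanishes. Choose $\epsilon>0$ with $f_j\equiv\bar f_j$ modulo $T^\epsilon O$ for all $j$.

Suppose the $f_j$ have no common zero. By the affinoid Nullstellensatz, $\sum_jp_jf_j=T^c$ for some $p_j\in O$ and $c\ge0$. If $c>0$, put $\delta=\min(c,\epsilon)$. Then $\sum p_j\bar f_j=0$ in
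\[
O/T^\delta O=\C[s^{\pm1}]\otimes_\C(\Lambda_0/T^\delta\Lambda_0).
\]
Hence there is an antisymmetric matrix $(q_{jj'})$ over $O$ with $p_j\equiv\sum_{j'}q_{jj'}f_{j'}$ modulo $T^\delta$. The elements $p_j'=T^{-\delta}(p_j-\sum_{j'}q_{jj'}f_{j'})\in O$ satisfy $\sum p_j'f_j=T^{c-\delta}$. After finitely many such steps we reach $c=0$. Then the $\bar f_j$ generate the unit ideal, contrary to the assumption.
\end{proof}

\end{document}
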